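# Classical Proca tubes carrying both the flux of the longitudinal chromoelectric field and momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study cylindrically symmetric solutions of SU(3) Proca theory coupled to a Higgs scalar field. Dzhunushaliev and Folomeev found numerically tubes with either a longitudinal electric flux or a Poynting flux, and suggested that no classical tube carries both a flux and a momentum. We prove that such tubes exist in explicit ranges of the couplings. They are smooth and exponentially localized, have positive energy density, and carry a time-independent electric flux together with any prescribed momentum. One family also carries angular momentum about its axis. The potentials rotate in color space. Some dependence on the longitudinal coordinate is unavoidable: we show that every tube whose potentials are independent of it, including those found earlier, has zero total momentum.

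## I. Introduction

Nonlinear theories of massive vector fields admit many localized configurations. Numerically known examples include Proca Q tubes [1], Proca-Higgs balls [2] and electroweak balls [3]. Electric strings have also been constructed in gauge theories with fundamental scalars [4,5], but their fields have oscillating Bessel-type tails.

In SU(3) Proca theory with a Higgs field, Dzhunushaliev and Folomeev [6] obtained two kinds of exponentially localized tubes by solving eigenvalue problems numerically. The first kind contains a flux of the longitudinal color electric field. The second contains a Poynting flux, which they interpreted as momentum. They expected tubes with both properties to be absent from the classical theory, and gave qualitative arguments for their existence in the quantum theory. Later work examined the two kinds in more detail [7] and constructed finite tubes supported by external sources [8]. To our knowledge, neither an existence proof nor a classical source-free tube with both properties has been given.

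Here we prove that such tubes exist. Their type is governed by the ratio $\kappa=\lambda^2/(g^2\Lambda)$ of the couplings defined below. For an SU(3)-invariant mass term they exist whenever $13/8<\kappa<19/8$. For every $\kappa>1/8$, which includes the value $\kappa=20$ used in [6], they exist for an open set of SU(2)×U(1)-invariant masses.

Several ingredients are known. Uniform internal rotation is the usual mechanism of nontopological solitons [9]. The formal nonrelativistic limit of massive vector fields, with Higgs attraction and Yang-Mills repulsion, was derived in [10,11]. Solitons combining components of different vorticity are familiar in optics [12]. We use the radial compactness of Strauss [13], a second-variation test of the kind used in [14], and a finite-dimensional reduction in the spirit of [15]. The new steps are a color-polarization pattern that produces a static flux, a proof that this flux is nonzero, and the passage to exact solutions of the constrained Proca equations.

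Section II contains the field equations and the result on zero momentum. In Sec. III we construct the tubes. Their momentum and angular momentum are computed in Sec. IV, and Sec. V collects the conclusions.

## II. Non-Abelian-Proca-Higgs theory and its momentum density

We use the Lagrangian of [6] with a Lorentz-invariant mass term:

$$
\mathcal L=-\tfrac14F_{\mu\nu}\cdot F^{\mu\nu}+\tfrac12A_\mu\cdot\mathcal MA^\mu+\tfrac12\partial_\mu\phi\,\partial^\mu\phi-\tfrac{\Lambda}{4}(\phi^2-M^2)^2,\qquad \mathcal M=\lambda\phi^2-\mu^2 .\tag{1}
$$

The signature is $(+,-,-,-)$, the constants $g,\lambda,\Lambda,M$ are positive, and $\mu^2$ is a symmetric matrix in color space. We write $(X\times Y)^a=f_{abc}X^bY^c$, $D_\mu=\partial_\mu+gA_\mu\times$, $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+gA_\mu\times A_\nu$ and $E_i=F_{0i}$. Repeated indices $i,j=1,2,3$ are summed.

The field equations are $G_0=G_i=G_\phi=0$, where

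$$
\begin{aligned}
G_0&=-D_jE_j-\mathcal MA_0,\qquad G_i=D_0E_i-D_jF_{ji}+\mathcal MA_i,\\
G_\phi&=\Box\phi+\lambda\phi\,(A_j\cdot A_j-A_0\cdot A_0)+\Lambda\phi(\phi^2-M^2)
\end{aligned}\tag{2}
$$

are the variational derivatives of $-\int\mathcal L$. Since $D_\mu D_\nu F^{\mu\nu}=0$, all fields satisfy

$$
D_0G_0+D_iG_i=C,\qquad C\equiv D_i(\mathcal MA_i)-D_0(\mathcal MA_0).\tag{3}
$$

The energy-momentum tensor is

$$
T_{\mu\nu}=-F_{\mu\sigma}\cdot F_\nu{}^\sigma+A_\mu\cdot\mathcal MA_\nu+\partial_\mu\phi\,\partial_\nu\phi-\eta_{\mu\nu}\mathcal L .\tag{4}
$$

The energy density is nonnegative wherever $\mathcal M$ is positive. As in Abelian Proca theory [16], the momentum density contains a mass term in addition to the Poynting vector.

For a vector field $\xi$ with Lie derivative $L_\xi$, one has $\xi^\nu F_{\nu i}=(L_\xi A)_i-D_i(\xi^\nu A_\nu)$. Together with $G_0=0$ this gives

$$
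T^0{}_\nu\xi^\nu=E_i\cdot(L_\xi A)_i+\dot\phi\,L_\xi\phi-\xi^0\mathcal L-\partial_i(E_i\cdot\xi^\nu A_\nu).\tag{5}
$$

Identities of this type are standard in the study of spinning solitons [17]. Below, integrals are taken over the transverse plane, and $H^k$ denotes the Sobolev spaces on that plane.

**Proposition.** *Consider a smooth $z$-independent solution with $A_\mu,\phi-M\in H^2$ and $E_i\in H^1$. Its momentum per unit length $P=\int T^{03}d^2x$ is zero. If the solution is also independent of $t$, and $\mathcal M$ is positive definite everywhere, then $E_i=0$.*

*Proof.* For $\xi=\partial_z$, Eq. (5) gives $T^{03}=\partial_i(E_i\cdot A_3)$, whose integral vanishes. In the static case $E_i=-D_iA_0$. Integrating $A_0\cdot G_0=0$ then gives $\int(E_i\cdot E_i+A_0\cdot\mathcal MA_0)\,d^2x=0$. ∎

For example, the second tube of [6] has $A^5_t=f/g$, $A^5_z=v/g$ and $A^7_\varphi=\rho w/g$ in cylindrical coordinates $\rho,\varphi,z$. Its field equations give

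$$
g^2T_{03}=f'v'+\tfrac14fvw^2+(\lambda\phi^2-\mu_1^2)fv=\rho^{-1}(\rho f'v)' .
$$

The first two terms are the Poynting vector computed in [6]. The third cancels them after integration. Likewise, a boost of the first tube of [6] has both an electric flux and a Poynting flux, but still has $P=0$. A tube with net momentum therefore needs a different Ansatz.

## III. Proca tubes with a static flux of the longitudinal electric field

### A. Ansatz and main result

Let the vacuum mass matrix be positive and SU(2)×U(1)-invariant:

$$
\mathcal M_0\equiv\lambda M^2-\mu^2=\mathrm{diag}(m_3^2,m_3^2,m_3^2,m^2,m^2,m^2,m^2,m_8^2).
$$

Define

$$
\alpha=\kappa-\frac{3m^2}{2m_8^2}-\frac18,\qquad \beta=\frac{m^2}{2m_3^2}-\frac18,\qquad \kappa=\frac{\lambda^2}{g^2\Lambda}.\tag{6}
$$

We rescale the coordinates and fields so that $m=g=1$. This leaves $\kappa$, $\alpha$ and $\beta$ unchanged.

Call the colors $1,2,3,8$ *neutral* and the colors $4,\dots,7$ *charged*. Identify a charged vector $X$ with the doublet $(X^4-iX^5,\,X^6-iX^7)$. A neutral vector times a charged one is charged. The product of two charged vectors is neutral, with

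$$
(X\times Y)^a=\tfrac12\,\mathrm{Im}(Y^\dagger\tau^aX)\quad(a=1,2,3),\qquad (X\times Y)^8=\tfrac{\sqrt3}{2}\,\mathrm{Im}(Y^\dagger X),\tag{7}
$$

where $\tau^a$ are the Pauli matrices. Let $h$ be the color vector whose only component is $h^8=2/\sqrt3$. Then $h\times$ annihilates neutral vectors and multiplies charged ones by $-i$.

We take

$$
A_\mu=N_\mu(x)+e^{-i\omega t}W_\mu(x),\qquad\phi=\phi(x),\qquad\omega=\sqrt{1-\epsilon^2},\tag{8}
$$

with $x\in\mathbb R^2$, $N_\mu$ neutral and $W_\mu$ charged. On such fields $\partial_t=\omega h\times$, so the equations may be evaluated at $t=0$. All color singlets are static.

Fix $n=0$ or $n=1$. With $\lambda^a$ the Gell-Mann matrices, we impose the following symmetries of the theory.

- **(a)** The cylindrical components of $N_\mu$, and $\phi$, depend only on $\rho$. Those of $W_\mu$ are proportional to $e^{in\varphi}$.
- **(b)** The fields are invariant under $z\to-z$ combined with conjugation of $A^a\lambda^a$ by $\mathrm{diag}(-1,1,1)$.
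- **(c)** They are invariant under $(t,\varphi)\to(-t,-\varphi)$ combined with $A^a\lambda^a\to-(A^a\lambda^a)^*$ and conjugation by $\mathrm{diag}(1,1,-1)$.
- **(d)** If $n=0$, they are also invariant under $\varphi\to-\varphi$.

All maps used below preserve these conditions. By (b), $W_z$ lies in the upper component of the doublet, and the other components of $W_\mu$ lie in the lower one.

By (a)–(c), the neutral part of $E_z$ has color 1 only. It defines the time-independent flux

$$
\Phi=\int E^1_z\,d^2x .
$$

The charged part of $E_z$ is proportional to $e^{i(n\varphi-\omega t)}$ and averages to zero in time.

**Theorem.** *Assume that either*

*(i) $n=0$ and $0<\alpha<2\beta$, or*

*(ii) $n=1$, $0<\beta\le\frac12$ and $0<\alpha\le\beta/(1+8\beta)$.*

*Then for every sufficiently small $\epsilon>0$ the field equations have a smooth solution of the form (8) with the symmetries (a)–(d). The fields $A_\mu$ and $\phi-M$ decay exponentially, $\mathcal M$ is positive definite everywhere, and*

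$$
c_1\epsilon\le|\Phi|\le c_2\epsilon
$$

*with constants $c_1,c_2>0$ independent of $\epsilon$. Boosts along the axis give solutions with the same $\Phi$ and any prescribed momentum $P$. In case (ii) all these solutions have nonzero angular momentum about the axis.*

For an SU(3)-invariant mass, including $\mu^2=0$, one has $\beta=3/8$ and $\alpha=\kappa-13/8$. The two conditions become

$$
\text{(i)}\quad\tfrac{13}{8}<\kappa<\tfrac{19}{8},\qquad\qquad\text{(ii)}\quad\tfrac{13}{8}<\kappa\le\tfrac{55}{32}.
$$

For any $\kappa>1/8$, Eq. (6) shows that both conditions hold on a nonempty open set of masses $m_3,m_8$.

The proof occupies the rest of this section and Sec. IV.

### B. Equations for a wide tube

Introduce $y=\epsilon x$ and

$$
W_i=\epsilon\psi_i(y),\qquad W_0=\epsilon^2\chi(y),\qquad N_\mu=\epsilon^2B_\mu(y),\qquad\phi=M+\epsilon^2\sigma(y).
$$

Write $\zeta=(\chi,B_\mu,\sigma)$. We measure $\psi$ in $H^4$, and $\zeta$ in the norm $\|\zeta\|_\epsilon=\|(1-\epsilon^2\Delta)\zeta\|_{H^3}$.

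The Proca equations are not elliptic, so we replace them by an equivalent elliptic system. We also include a temporary charged source

$$
S_i(x)=\epsilon^3\,[(1-\Delta)s_i](\epsilon x).
$$

Here $s$ has the symmetries of $\psi$ and lies in a finite-dimensional space $Y$ of band-limited fields, to be chosen later. Consider

$$
G_0=G_\phi=0,\qquad G_i-S_i-\partial_i\mathcal M_0^{-1}(C-D_jS_j)=0 .\tag{9}
$$

**Lemma 1.** *If $\sup|A_j|$ is sufficiently small, every $H^4$ solution of (9) satisfies $G_i=S_i$.*

*Proof.* Put $\Xi=\mathcal M_0^{-1}(C-D_jS_j)$, so that $G_i-S_i=\partial_i\Xi$. By (3) and $G_0=0$,

$$
\mathcal M_0\Xi=D_j\partial_j\Xi=\Delta\Xi+A_j\times\partial_j\Xi .
$$

Multiplying by $\Xi$ and integrating gives

$$
\int\big(|\nabla\Xi|^2+\Xi\cdot\mathcal M_0\Xi\big)\le\mathrm{const}\cdot\sup|A_j|\;\|\Xi\|_{L^2}\|\nabla\Xi\|_{L^2}.
$$

Hence $\Xi=0$. ∎

The linear part of $G_i-\partial_i\mathcal M_0^{-1}C$ is $(\partial_t^2-\Delta+\mathcal M_0)A_i$. In the new variables, with $q=\psi_j\times(h\times\psi_j)$, the system (9) therefore reads

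$$
(1-\Delta)(\psi_i-s_i)=\psi_j\times(\psi_j\times\psi_i)-2B_0\times(h\times\psi_i)-2\lambda M\sigma\psi_i+\epsilon R,\tag{10}
$$

$$
\begin{aligned}
(1-\epsilon^2\Delta)\chi&=i\,\mathrm{div}\,\psi+\epsilon R,&\qquad(\mathcal M_0-\epsilon^2\Delta)B_0&=-q+\epsilon R,\\
(\mathcal M_0-\epsilon^2\Delta)B_i&=\epsilon R,&(2\Lambda M^2-\epsilon^2\Delta)\sigma&=-\lambda M|\psi|^2+\epsilon R .
\end{aligned}\tag{11}
$$

Each $R$ is a polynomial in $\psi,\zeta,s$ and their derivatives. We claim that, for fixed $Y$, the remainders and their Fréchet derivatives are bounded on bounded sets, uniformly in $\epsilon$. They take values in $H^2$ in (10) and in $H^3$ in (11).

To check this, note that $\omega=1+O(\epsilon^2)$ and that $H^2$ and $H^3$ are algebras. A monomial with $k_1$ factors $\psi$, $k_2$ factors $\zeta$ and $k_3\le2$ derivatives carries the factor $\epsilon^{k_1+2k_2+k_3}$.

- Equation (10) has been divided by $\epsilon^3$. Its nonlinear monomials have $k_1+2k_2\ge3$, because a product of two charged vectors is neutral. Those with $k_1+2k_2=3$ and $k_3=0$ are displayed. Every other one retains a factor $\epsilon$, and retains $\epsilon^2$ if it contains $\partial^2\zeta$. The fields $\psi,\partial\psi,\partial^2\psi,\zeta,\partial\zeta,\epsilon\partial^2\zeta$ are all bounded in $H^2$.
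- Equations (11) have been divided by $\epsilon^2$. They contain no second derivatives of $\psi$, because the neutral part of $C$ contains no derivatives of $W$. The fields $\psi,\partial\psi,\zeta,\epsilon\partial\zeta,\epsilon^2\partial^2\zeta$ are bounded in $H^3$. When written in terms of them, every monomial not displayed retains a factor $\epsilon$.
- The term $\partial_i\mathcal M_0^{-1}D_jS_j$ is of order $\epsilon^5$ before division.

Let $Z_\epsilon(\psi)$ be the solution of (11) with the remainders dropped, and put $\zeta=Z_\epsilon(\psi)+\zeta'$. The $B_0$ and $\sigma$ components of $Z_\epsilon$ differ by $O(\epsilon^2)$ in $H^2$ from $-\mathcal M_0^{-1}q$ and $-\lambda|\psi|^2/(2\Lambda M)$. Substituting (11) in (10), we obtain the equivalent system

$$
\psi-s=K(\psi)+\epsilon R_1,\qquad\zeta'=\epsilon R_2 .\tag{12}
$$

The maps $R_1,R_2$ obey the same uniform bounds, now in $H^4$ and in $\|\cdot\|_\epsilon$. The cubic map $K$ is

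$$
K(\psi)=\tfrac14(1-\Delta)^{-1}\frac{\partial\mathcal N}{\partial\psi},\qquad
\mathcal N=\kappa|\psi|^4-2\,q\cdot\mathcal M_0^{-1}q-2\sum_{i<j}|\psi_i\times\psi_j|^2,\tag{13}
$$

where the gradient is taken with respect to the real components of $\psi$. Thus $\psi-K(\psi)$ is the $H^1$ gradient of

$$
I(\psi)=\tfrac12\|\psi\|_1^2-\tfrac14\int\mathcal N\,d^2y,\qquad\|\psi\|_1^2=\int\big(|\nabla\psi|^2+|\psi|^2\big)\,d^2y .
$$

### C. Ground states of the limiting equation and their flux

From now on $\rho=|y|$. The symmetries imply $\psi_3=(ve^{in\varphi},0)$ and $\psi_j=(0,u_j)$ for $j=1,2$, where

$$
\mathbf u=a\,\hat{\boldsymbol\rho}\quad(n=0),\qquad\quad\mathbf u=a\,\mathbf e_+-b\,e^{2i\varphi}\mathbf e_-\quad(n=1).
$$

Here $\mathbf e_\pm=(1,\pm i)/\sqrt2$, and the amplitudes $v,a,b$ are real functions of $\rho$. For $n=0$ we set $b=0$.

Equation (7) gives

$$
\begin{gathered}
q^1=q^2=0,\qquad q^3=\tfrac12(v^2-|\mathbf u|^2),\qquad q^8=\tfrac{\sqrt3}2|\psi|^2,\\
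\sum_{i<j}|\psi_i\times\psi_j|^2=\tfrac14v^2|\mathbf u|^2+\tfrac n4(a^2-b^2)^2 .
\end{gathered}
$$

Consequently

$$
\mathcal N=\alpha(v^2+a^2+b^2)^2-\beta(a^2+b^2-v^2)^2-\tfrac n2(a^2-b^2)^2 .\tag{14}
$$

The equation $\psi=K(\psi)$ becomes

$$
f''+\frac{f'}\rho=\Big(\frac{\ell_f^2}{\rho^2}+1-V_f\Big)f,\qquad f=v,a,b .\tag{15}
$$

The orbital numbers are $(\ell_v,\ell_a)=(0,1)$ for $n=0$, and $(\ell_v,\ell_a,\ell_b)=(1,0,2)$ for $n=1$. The potentials are

$$
V_v=\alpha|\psi|^2+\beta(a^2+b^2-v^2),\qquad V_{a,b}=\alpha|\psi|^2-\beta(a^2+b^2-v^2)\mp\tfrac n2(a^2-b^2).
$$

Call $\psi$ a *ground state* if it maximizes $\int\mathcal N/\|\psi\|_1^4$ among symmetric fields and is normalized by $\|\psi\|_1^2=\int\mathcal N$. Denote this common value by $4d$. On the Nehari set $\{\psi\ne0:\|\psi\|_1^2=\int\mathcal N\}$ one has $I\ge d$, with equality exactly at ground states.

**Lemma 2.** *Under (i) or (ii), ground states exist, solve $\psi=K(\psi)$, and form a compact subset of $H^4$. Each amplitude of a ground state ($v,a$ for $n=0$, and $v,a,b$ for $n=1$) is nonzero for all $\rho>0$.*

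*Proof.* Since $\alpha>0$, the quotient is positive for a field with $v^2=a^2+b^2$ and, if $n=1$, $a=b$.

Symmetric fields have radial modulus, so $\rho|\psi|^2\le\mathrm{const}\,\|\psi\|_1^2$ and the embedding into $L^4$ is compact [13]. A maximizing sequence of unit norm therefore has a subsequence whose weak limit attains the supremum. By homogeneity the limit has unit norm, so the convergence is strong. This proves existence and compactness in $H^1$. The Euler-Lagrange equation is $\psi=K(\psi)$, and $K$ maps $H^1\to H^2\to H^4$ continuously. Compactness in $H^4$ follows.

Replacing the amplitudes by their absolute values gives another ground state. By (15) and the strong maximum principle, each amplitude either vanishes identically or has no zero for $\rho>0$. In the latter case an amplitude with $\ell_f=0$ is also nonzero at the origin. It remains to exclude identically vanishing amplitudes.

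*Case (i).* If $v\equiv0$, replacing $(v,a)=(0,a)$ by $(a,0)$ preserves $\int\mathcal N$ and lowers the norm, which is impossible. If $a\equiv0$, then $(1-\Delta)v=(\alpha-\beta)v^3$, and so $(1-\Delta)\nabla v=3(\alpha-\beta)v^2\nabla v$. The variation $\mathbf u=\nabla v$ is tangent to the Nehari set. The second variation of $I$ along it is

$$
\|\nabla v\|_1^2-(\alpha+\beta)\int v^2|\nabla v|^2=2(\alpha-2\beta)\int v^2|\nabla v|^2<0 .
$$

This contradicts minimality.

*Case (ii).* If $v\equiv0$, then $\mathcal N\le(\alpha-\beta)|\psi|^4\le0$. If $b\equiv0$, the Cauchy-Schwarz inequality gives

$$
(v^2+a^2)^2=\big[(v^2-a^2)+2a^2\big]^2\le\Big(\frac1\beta+8\Big)\Big[\beta(v^2-a^2)^2+\tfrac12a^4\Big],
$$

so again $\mathcal N\le0$. The same argument applies if $a\equiv0$. Each possibility contradicts $\int\mathcal N>0$. ∎

Let $\mathcal K$ be the set of ground states with positive amplitudes. By Lemma 2 it is nonempty and compact, and it lies at a positive distance from all other ground states.

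We shall see that the leading term of the flux is proportional to

$$
\mathcal S(\psi)=\mathrm{Re}\int ve^{-in\varphi}\,\mathrm{div}\,\mathbf u\;d^2y .
$$

**Lemma 3.** *On $\mathcal K$, one has $\mathcal S>0$ in case (i) and $\mathcal S<0$ in case (ii).*

*Proof.* Put $\tilde v=ve^{-in\varphi}$ and $\mathbf U=(1-\Delta)\mathbf u$. Then

$$
\mathrm{div}(\tilde v\nabla u_j-u_j\nabla\tilde v)=\tilde v\,(V_vu_j-U_j).
$$

Multiply by $y_j$, sum over $j$, and integrate by parts with a cutoff. The cutoff can be removed because $\psi\in H^1$ and $\rho|\psi|^2$ is bounded. The result is $2\mathcal S=\int\rho\,\tilde v\,(U_\rho-V_vu_\rho)\,d^2y$. With $k=1/(4\beta)$, Eq. (15) turns this into

$$
\mathcal S=\beta\int\rho\,va\,(v^2-a^2)\,d^2y\qquad(n=0),\tag{16}
$$

$$
\mathcal S=-\frac\beta{\sqrt2}\int\rho\,v\,(a-b)\big[a^2+b^2-v^2+k(a+b)^2\big]\,d^2y\qquad(n=1).\tag{17}
$$

We determine the signs by a comparison argument. Write $\Gamma_f=(f''+f'/\rho)/f$. Let $f_1,f_2$ be radial $H^1$ functions, smooth and positive for $\rho>0$, with $f_1<f_2$ near the origin. We claim that

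$$
\Gamma_{f_1}>\Gamma_{f_2}\ \text{ wherever }f_1>f_2\quad\Longrightarrow\quad f_1\le f_2\ \text{ everywhere}.\tag{18}
$$

Indeed, on a maximal interval where $f_1>f_2$, the Wronskian $\rho(f_2f_1'-f_1f_2')$ is strictly increasing and is nonnegative at the left end. At a finite right end it would have to be nonpositive. An infinite interval is also impossible, since the Wronskian is integrable in $d\rho$. This proves (18).

For $n=0$ we have $\Gamma_a-\Gamma_v=\rho^{-2}+2\beta(a^2-v^2)$. Hence $a\le v$, with strict inequality near the origin, and (16) is positive.

For $n=1$ we have $\Gamma_b-\Gamma_a=4\rho^{-2}+b^2-a^2$. Hence $b\le a$, with strict inequality near the origin. Next compare $v$ with $r=\sqrt{1+k}\,(a+b/3)$, noting that $k\ge1/2$. Equation (15) gives

$$
(a+b/3)(\Gamma_v-\Gamma_r)=\frac{a-b}{\rho^2}+2\beta\Big(a\,\Theta_-+\frac b3\,\Theta_+\Big),\qquad\Theta_\pm=v^2-a^2-b^2\pm k(a^2-b^2).
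$$

Wherever $v>r$,

$$
v^2>(1+k)a^2+\tfrac23(1+k)ab\ge(1+k)a^2+b^2,
$$

so that $\Theta_+\ge\Theta_->0$. Thus (18) gives $v\le r$. The square bracket in (17) is then at least

$$
\tfrac23(2k-1)ab+\tfrac89(1+k)b^2>0,
$$

and (17) is negative. ∎

The range (i) is sharp for ground states with $n=0$ and $\beta>0$. If $\alpha\le0$, then $\mathcal N\le0$ and there are none. If $\alpha\ge2\beta$ and $a\not\equiv0$, put $f=v+\sqrt2\,a\cos\varphi$. Then $\|f\|_1=\|\psi\|_1$ and $(\alpha-\beta)\int f^4>\int\mathcal N$. The symmetric decreasing rearrangement of $|f|$ gives a better competitor with $a=0$. So in that range ground states have $\mathcal S=0$.

### D. Exact solutions

The ground states are not known to be unique or nondegenerate. We therefore continue them to $\epsilon>0$ by a variational argument that needs neither property.

**Step 1. Choice of $Y$.** Let $\mathcal X$ be the space of symmetric fields $\psi\in H^4$. Split it into the spectral subspaces $2^j\le1-\Delta<2^{j+1}$, $j\ge0$, and choose an $H^1$-orthonormal basis in each. Let $Y$ be spanned by the first $l$ vectors of each of the first $l$ subspaces. Let $\Pi$ be the $H^1$-orthogonal projection onto $Y$. On $\mathcal X$ its norm is at most $2^{3/2}$, and $\Pi\to1$ strongly as $l\to\infty$.

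The radial estimate used in Lemma 2 also applies to the derivatives of $\psi$. Hence $\mathcal X$ embeds compactly in $W^{2,6}$. The map $K$ comes from a bounded trilinear map from $W^{2,6}$ to $H^4$. It follows that $(1-\Pi)K$ and its derivative tend to zero as $l\to\infty$, uniformly on bounded subsets of $\mathcal X$.

**Step 2. Reduction to $Y$.** Write $\psi=p+w$, with $p\in Y$ and $\Pi w=0$. Restrict $p$ to a large $H^4$ ball whose radius is independent of $l$. Put $s=p-\Pi K(p+w)+s'$. Then (12) becomes

$$
w=(1-\Pi)\big[K(p+w)+\epsilon R_1\big],\qquad s'=-\epsilon\,\Pi R_1,\qquad\zeta'=\epsilon R_2 .\tag{19}
$$

For $l$ large, and then $\epsilon$ small, the right side is a contraction of the unit ball in the variables $(w,s',\zeta')$. Its fixed point depends smoothly on $p$ and vanishes at $p=0$.

Denote the resulting functions by $w_\epsilon(p)$ and $s_\epsilon(p)$, including the case $\epsilon=0$. In $C^1$, the function $w_\epsilon$ is as small as we wish, and $s',\zeta'=O(\epsilon)$. Also $w_\epsilon-w_0=O(\epsilon)$ and $s_\epsilon-s_0=O(\epsilon)$ uniformly in $p$.

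By Lemma 1, the corresponding fields satisfy $G_0=G_\phi=0$ and $G_i=S_i$. Evaluate the action on them and define

$$
J_\epsilon(p)=-\epsilon^{-2}\int\mathcal L\,d^2x,\qquad J_0(p)=I\big(p+w_0(p)\big).
$$

Only the variation of $\psi$ contributes to the variation of $J_\epsilon$. Since $\delta w$ is $H^1$-orthogonal to $Y$,

$$
\delta J_\epsilon=\langle s_\epsilon,\delta p+\delta w\rangle_1=\langle s_\epsilon,\delta p\rangle_1 .\tag{20}
$$

The same formula holds for $J_0$. A critical point of $J_\epsilon$ therefore has $s_\epsilon=0$ and gives an exact source-free solution. Since $J_\epsilon(0)=0$, Eq. (20) also shows that $J_\epsilon\to J_0$ uniformly.

**Step 3. A critical point.** For $\psi\in\mathcal K$ one has $I(\tau\psi)=d(2\tau^2-\tau^4)$. On $[2/3,4/3]$ this function has a strictly negative second derivative and an interior maximum. Moreover, $\|\tau\psi\|_1^2-\int\mathcal N(\tau\psi)$ has opposite signs at the two endpoints.

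Consider the compact set

$$
\Omega=\big\{p\in Y:\ \|p\|_1^2=4d,\ \ \mathrm{dist}_{H^4}(p,\mathcal K)\le\eta\big\}.
$$

Choose $\eta$ small, then $l$ large, then $\epsilon$ small. For $p\in\Omega$, the derivative $\partial_\tau J_\epsilon(\tau p)=\langle s_\epsilon(\tau p),p\rangle_1$ is $C^1$-close to $4d(\tau-\tau^3)$. Hence $J_\epsilon(\tau p)$ has a unique nondegenerate interior maximum on $[2/3,4/3]$, at some $\tau_\epsilon(p)$. Call its value $j_\epsilon(p)$. Then $j_\epsilon\to j_0$ uniformly on $\Omega$.

The curve $\tau\mapsto\tau p+w_0(\tau p)$ crosses the Nehari set, so $j_0\ge d$.

Suppose that $j_0(p)=d$. Then the crossing point is a ground state $\psi$, and it lies at $\tau=\tau_0(p)$. It is within $O(\eta)$ of a positive multiple of an element of $\mathcal K$. All ground states have the same $H^1$ norm, so $\psi$ is within $O(\eta)$ of $\mathcal K$ itself, and therefore belongs to $\mathcal K$. Thus $p$ is the normalized projection $\Pi\psi$. For large $l$ this gives $\mathrm{dist}(p,\mathcal K)<\eta/2$.

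Conversely, let $\psi\in\mathcal K$. Uniqueness in (19) gives $w_0(\Pi\psi)=(1-\Pi)\psi$ and $s_0(\Pi\psi)=0$. So $j_0=d$ at the normalized projection of $\psi$.

The minimum of $j_0$ on $\Omega$ is therefore $d$, and it is attained only where $\mathrm{dist}(p,\mathcal K)<\eta/2$. For small $\epsilon$, the function $j_\epsilon$ attains its minimum at an interior point $p_\epsilon$ of $\Omega$. At $\tau_\epsilon(p_\epsilon)p_\epsilon$, both the radial and the tangential derivatives of $J_\epsilon$ vanish. This is the required critical point.

Every limit point of $p_\epsilon$ minimizes $j_0$. Hence the exact solutions satisfy

$$
\mathrm{dist}_{H^4}(\psi_\epsilon,\mathcal K)\to0,\qquad J_\epsilon\to d\qquad(\epsilon\to0).\tag{21}
$$

**Step 4. The flux.** Since $E_z=(\omega h+A_0)\times A_3$,

$$
E^1_z=\epsilon^3(\chi\times\psi_3)^1+\epsilon^4(B_0\times B_3)^1 .
$$

By (11), $\chi=i\,\mathrm{div}\,\psi+O(\epsilon)$ in $L^2$. Equation (7) then gives

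$$
\Phi=\tfrac12\,\epsilon\,\mathcal S(\psi_\epsilon)+O(\epsilon^2).
$$

Lemma 3, Eq. (21) and the compactness of $\mathcal K$ yield $c_1\epsilon\le|\Phi|\le c_2\epsilon$. Since $\phi-M=O(\epsilon^2)$ uniformly, $\mathcal M$ is positive definite everywhere.

**Step 5. Regularity and decay.** Fix $\epsilon$ and put $\mathcal U=(A_\mu,\phi-M)$. With $S=0$, the system (9) is quasilinear elliptic, and its principal part is a small perturbation of the Laplacian. So $\mathcal U$ is smooth.

The linear part of the system is triangular, with diagonal entries $c-\Delta$, $c>0$. It is therefore invertible from $H^2$ to $L^2$. The nonlinear part is bounded by $o(1)\,(|\mathcal U|+|\nabla\mathcal U|+|\nabla^2\mathcal U|)$ as $|x|\to\infty$.

Use the bounded weight

$$
\varpi=\exp\frac{\gamma\langle x\rangle}{1+\delta\langle x\rangle},\qquad\langle x\rangle=\sqrt{1+|x|^2},\qquad0<\delta<1 .
$$

Its first two derivatives are $O(\gamma)\varpi$. For small $\gamma>0$, the elliptic estimate gives

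$$
\|\varpi\,\mathcal U\|_{H^2}\le\tfrac12\|\varpi\,\mathcal U\|_{H^2}+\mathrm{const},
$$

uniformly in $\delta$. Letting $\delta\to0$ gives $e^{\gamma\langle x\rangle}\mathcal U\in H^2$, which proves exponential decay.

## IV. Momentum and angular momentum of the tubes

The U(1) charge per unit length of these solutions is

$$
Q=\int E_i\cdot(h\times A_i)\,d^2x=\int|\psi_\epsilon|^2\,d^2y+O(\epsilon^2)>0 .
$$

The Ansatz gives $L_{\partial_t}A=\omega h\times A$ and $L_{\partial_\varphi}A=-n\,h\times A$. By (5), the energy and angular momentum per unit length are

$$
\int T^{00}d^2x=\omega Q+\epsilon^2J_\epsilon,\qquad L_z=-\int T^0{}_\varphi\,d^2x=nQ .\tag{22}
$$

Next, $F_{3\sigma}=-D_\sigma A_3$, and the equation for $A_3$ is $D_\sigma D^\sigma A_3+\mathcal MA_3=0$. Hence $T^{33}=\mathcal L+\frac12\Delta|A_3|^2$, and the tension is positive:

$$
-\int T^{33}d^2x=\epsilon^2J_\epsilon=\epsilon^2\big(d+o(1)\big).\tag{23}
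$$

Symmetry (b) makes $T^{03}$ and $T^{3\varphi}$ vanish pointwise.

Now boost the solution along the axis with rapidity $\vartheta$. The phase of the charged field becomes $\exp[-i\omega(t\cosh\vartheta-z\sinh\vartheta)]$, so the Proposition no longer applies. The field $E^1_z$, and with it $\Phi$, is unchanged. Equations (22) and (23) give

$$
P=\sinh\vartheta\cosh\vartheta\int(T^{00}+T^{33})\,d^2x=\omega Q\sinh\vartheta\cosh\vartheta,\qquad L_z=nQ\cosh\vartheta .\tag{24}
$$

Since $\omega Q>0$, the momentum takes every real value. For $n=1$ the angular momentum never vanishes. This completes the proof of the Theorem. ∎

The boosted tubes also meet the criterion used in [6]. Their longitudinal Poynting vector is

$$
\sinh\vartheta\cosh\vartheta\sum_{j=1,2}\big(|F_{0j}|^2+|F_{3j}|^2\big),
$$

with the fields taken in the rest frame, and its integral is nonzero for $\vartheta\ne0$. For $n=1$ the momentum density has an azimuthal part that no boost along the axis can remove.

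## V. Summary

Our conclusions are the following.

- Classical SU(3) Proca-Higgs theory has smooth, exponentially localized, source-free tubes that carry a static longitudinal electric flux and a nonzero conserved momentum at the same time. This answers the question raised in [6], with the answer opposite to the one expected there.
- The tubes exist throughout the explicit parameter ranges (i) and (ii), and the masses need not be tuned to eigenvalues. Their effective mass matrix and tension are positive, and their energy density is nonnegative. In range (ii) they also carry angular momentum about the axis.
- Every localized $z$-independent tube has zero total momentum. In particular, the momentum assigned to the static tubes of [6], on which the estimate of the Proca proton spin was based, is cancelled by the mass term.

The construction gives wide tubes of small amplitude and small flux. It does not cover $\kappa\le1/8$, and we have not studied stability or tubes of finite length.
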